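# Competitive erosion finds a level set on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In competitive erosion, blue and red random walkers are released in turn, and each converts the first vertex of the other color that it meets. Ganguly, Levine, Peres and Propp proved that an interface forms on the cylinder. They predicted that on a general graph the interface is a level set of the voltage between the two sources, provided the voltage has small gradient. We prove quantitative forms of this prediction. On every finite network with separated sources, the expected number of wrongly colored vertices decays exponentially with their voltage distance from the level set, on an explicit scale set by the gradient and the resistance diameter. For point sources on unweighted graphs we remove the dependence on the resistance diameter. Both bounds are attained up to logarithmic factors. On the cylinder they reduce the bound on the width of the interface from $o(n)$ rows to $O(\log^{3/2}n)$ rows.

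## 1. An interface on an arbitrary graph

Competitive erosion was introduced by Propp and first analyzed in [6]. We consider it with the following data:

- a finite connected network with vertex set $V$ of size $N$ and symmetric conductances $c(x,z)$;
- distinct probability measures $\mu_1,\mu_2$ on $V$;
- an integer $1\le k\le N-1$.

A state is a set $S$ of $k$ blue vertices, and the other vertices are red. A random walk started from $\mu_1$ stops at its first vertex $X\notin S$. An independent walk started from $\mu_2$ then stops at its first vertex $Y\in S\cup\{X\}$. The next state is
$$S^+=(S\cup\{X\})\setminus\{Y\}.$$
Our results hold for every stationary distribution $\pi$ of this chain, so we do not need uniqueness.

Let $Lf(x)=\sum_z c(x,z)(f(x)-f(z))$, and let the voltage $g$ solve
$$Lg=\mu_1-\mu_2 .$$
The *level set heuristic* of [6, §1.3] predicts that the blue vertices are approximately the $k$ vertices where $g$ is largest. Let $K$ be the $k$th largest value of $g$, counted with multiplicity, and call $y=K-g$ the *height*. The number of vertices that violate the prediction by more than $s$ is
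$$m_s(S)=\#\{x\in S: y(x)>s\}+\#\{x\notin S:y(x)<-s\}.$$

The gradient of $g$ matters only near the predicted interface. Fix $A\in(0,\infty]$. An edge is *in the window* if the closed interval between the heights of its endpoints meets $(-A,A)$. We use three parameters:

- $\delta$ is the largest voltage drop across an edge in the window;
- $\iota=\max_{|y(x)|<A}\iota(x)$, where $\iota(x)=\sum_z c(x,z)(y(z)-y(x))_+$ is the current leaving $x$;
- $R=\max_{x,z}R(x,z)$, where $R(x,z)$ is effective resistance.

The sources are *separated* if $\mu_1$ is carried by $\{y\le\max(-A,\min y)\}$ and $\mu_2$ by $\{y\ge\min(A,\max y)\}$. By the maximum principle, point sources are separated for every $A$.

**Theorem 1.** *Suppose the sources are separated, and let $w\ge 35\,(\delta+\sqrt{\delta\iota R})$. Then for $w\le s\le A$,*
$$\pi(m_s>0)\le \mathbb E_\pi\, m_s\le \frac{8R}{w}\,4^{-s/w}.$$

Thus with high probability every vertex has the predicted color outside a band of heights of order $w\log(2+R/w)$. The bound does not involve the number of vertices, the degrees, or any regularity of the graph.

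The parameter $R$ can be inflated by parts of the graph that carry almost no current. For point sources it can be replaced by the range of $g$, so that a small gradient suffices.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Take a connected simple graph with unit conductances, $N\ge3$ vertices and maximum degree $\Delta$. Let $\mu_1,\mu_2$ be point masses at $a\ne b$, and put*
$$\Theta=R(a,b)+\Delta^3\log N .$$
*If $A\ge C(\delta\Theta^2)^{1/3}\log^2N$, then*
$$\pi(m_s>0)\le N^{-10}\qquad\text{for } s=C\sqrt{\delta\Theta}\,\log^3N .$$

One may always take $A=\infty$, and then $\delta\le1$. The range of $g$ is $R(a,b)$. So an interface of vanishing relative width forms on every sequence of bounded-degree graphs with $R(a,b)/\log^6N\to\infty$.

The interface also forms quickly from any coloring.

**Theorem 3.** *In the setting of Theorem 1, let $\tau=36RN/w$. For every initial state, every $t\ge0$ and $w\le s\le A$,*
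$$\mathbb E\, m_s(S(t))\le 4N^2e^{-t/\tau}+2N\tau\,2^{-s/w}.$$

### 1.1. Comparison with earlier work

Ganguly, Levine, Peres and Propp [6] proved that on the $n\times n$ cylinder the interface lies within $\epsilon n$ rows of the predicted one. Ganguly and Peres [8] proved the analogous statement in simply connected planar domains with analytic boundary, with sources spread over small macroscopic discs. They list point sources, fluctuations, more general domains and higher dimensions as open problems. Fluctuations on the cylinder are also the subject of the talk [13], and a variant on $\mathbb Z$ with a common source is solved in [7].

Theorem 1 gives polylogarithmic bounds on cylinders, on boxes of any dimension with point sources, and on supercritical percolation clusters (Section 7). At a fixed macroscopic distance on the cylinder, the estimates of [6] remain slightly stronger. They give failure probability $e^{-cn}$ where we get $e^{-cn/\sqrt{\log n}}$, and their formation time has no logarithmic factors.

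For internal DLA, the one-color ancestor of the model, logarithmic fluctuations were proved in [3, 9], and cylinders over general bases are studied in [4, 14]. We use no estimates for internal DLA.

### 1.2. Idea of the proof

Like [6, 8], we use a Lyapunov function and electrical networks. The functions in those papers are linear in the coloring. Ours is an energy.

Fix a height $s>0$. Place a unit charge on each blue vertex above $s$, and let the red vertices below $s$ absorb it, at most one unit each. Let $\Psi_s$ be the least energy needed. Its drift is negative to first order on every network. The second-order terms come from colors changing along the interface, and the difficulty is that these changes never stop. We handle them by adding a quadratic price for absorption. The price cancels the error caused by the blue walker below $s$. The resulting error for the red walker is paid for by part of the first-order drift. What remains is controlled by the blue vertices above $s-w$, and iterating in $s$ gives exponential decay.

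The negative Sobolev norm is a classical tool for Stefan-type problems [5]. The minimization is a penalized form of the divisible sandpile [10], and the iteration over levels is in the spirit of De Giorgi. The Green functions $g_1,g_2$ below are those of the heuristic in [6].

### 1.3. Diffusive sorting

Propp's *diffusive sorting* [6, §1.4] is a Markov chain on bijections $\Lambda:V\to\{1,\dots,N\}$ in which each set $\{\Lambda\le k\}$ evolves by competitive erosion. It was predicted there that on a general graph the labels approximately sort the vertices by voltage. Let $g_{(1)}\ge\dots\ge g_{(N)}$ be the values of $g$.

**Corollary.** *Suppose the sources are separated with $A=\infty$, and let $w$ be as in Theorem 1. Under any stationary distribution of diffusive sorting, for $s\ge w$,*
$$\mathbb P\Big(\max_x|g(x)-g_{(\Lambda(x))}|>s+\delta\Big)\le \frac{8NR}{w}\,4^{-s/w}.$$

## 2. Electrical properties of the dynamics

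### 2.1. Notational conventions

We use standard facts about networks from [11]. Write $\langle\phi,\psi\rangle=\sum_x\phi(x)\psi(x)$ and $\mathcal E(\phi)=\langle\phi,L\phi\rangle$. Let $e_x$ be the point mass at $x$, and let $c(x)=\sum_zc(x,z)$. For $q$ of total mass zero, put
$$\|q\|^2=\langle q,L^{-1}q\rangle=\sup_\phi\frac{\langle q,\phi\rangle^2}{\mathcal E(\phi)} .$$
Then $\|e_x-e_z\|^2=R(x,z)$. By convexity, any probability measures $\nu,\nu'$ satisfy $\|\nu-\nu'\|^2\le R$, and $L^{-1}(\nu-\nu')$ has oscillation at most $R$. In particular $|y|\le R$.

Within a single step, $\mathbb P$ and $\mathbb E$ are conditional on the current state $S$. The *drift* of a function $\Phi$ is $\mathsf d\Phi(S)=\mathbb E\,\Phi(S^+)-\Phi(S)$. Stationarity gives $\mathbb E_\pi\,\mathsf d\Phi=0$.

### 2.2. Green functions

Let $c(x)g_1(x)$ be the expected number of visits of the blue walk to $x$ strictly before it stops. Define $g_2$ in the same way for the red walk, averaging also over $X$. Then $g_1$ vanishes off $S$, $g_2$ vanishes on $S$, and both lie in $[0,R]$. Optional stopping gives
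$$\mathbb E\,\phi(X)=\langle\mu_1,\phi\rangle-\langle g_1,L\phi\rangle,\qquad \mathbb E\,\phi(Y)=\langle\mu_2,\phi\rangle-\langle g_2,L\phi\rangle. \tag{1}$$
Hence for every real $s$,
$$\mathbb E[\phi(X)-\phi(Y)]=\langle L\phi,\ s-y-g_1+g_2\rangle. \tag{2}$$

**Symmetry.** Although blue moves first, our drift estimates use only the following two facts, together with two bounds on the stopping times in Section 6. Each walk stays in its own color, as given by $S$, until it stops. Also, either $X=Y$ and $S^+=S$, or $X\notin S$ and $Y\in S$ exchange colors. All of these are preserved when we exchange the colors, the sources and the roles of $X,Y$, and replace $y$ by $-y$. We therefore write the estimates only for blue vertices.

### 2.3. Organization of the proofs

Section 3 proves an exact identity that starts the iteration. Section 4 constructs the Lyapunov function. Theorems 1 and 3 and the Corollary are deduced in Section 5. Theorem 2 is proved in Section 6, using two network lemmas from the Appendix. Section 7 gives examples.

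## 3. Statistical version of the main theorem

Fix a set $S_*$ of size $k$ with $\{y<0\}\subset S_*\subset\{y\le0\}$. The next result needs no assumption on the sources.

**Theorem 4.** *For every stationary distribution,*
$$\mathbb E_\pi\sum_{x\in S\triangle S_*}\big(|y(x)|+g_1(x)+g_2(x)\big)=\tfrac12\,\mathbb E_\pi R(X,Y)\le \frac R2 .$$

*Proof.* Let $q=\mathbf 1_S-\mathbf 1_{S_*}$ and $L\phi=q$. In one step, $\frac12\|q\|^2$ changes by
$$\phi(X)-\phi(Y)+\tfrac12R(X,Y).$$
By (2) with $s=0$, the mean of $\phi(X)-\phi(Y)$ is
$$-\sum_{S\setminus S_*}(y+g_1)-\sum_{S_*\setminus S}(-y+g_2).$$
The drift has mean zero under $\pi$. ∎

## 4. The main technical result

For $s\ge0$ define
$$D_s(S)=\sum_{x\in S,\ y(x)>s}\big(y(x)-s+g_1(x)\big).$$
This is nonincreasing in $s$.

**Theorem 5 (Lyapunov function).** *In the setting of Theorem 1, for each $s\in[w,A]$ there is a function $\Phi_s\ge0$ such that, at every state,*
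$$\mathsf d\Phi_s\le -D_s+\tfrac14D_{s-w}.$$

Put $I=\{y\le s\}$ and $O=\{y>s\}$. If $O$ is empty, take $\Phi_s=0$. Sections 4.1 and 4.2, which are also used for Theorem 2, assume only that the sources are separated and that
$$O\ne\emptyset,\qquad \sigma>\delta,\qquad 5\sigma\le s\le A, \tag{3}$$
where $\sigma$ is a parameter. Under (3):

- $\mu_1$ is carried by $\{y\le0\}$ and $\mu_2$ by $\{y\ge s\}$, so $y$ is harmonic on $\{0<y<s\}$.
- Every edge whose height interval meets $(0,s)$ has drop at most $\delta$.
- $|I|\ge k+3$. Indeed $|\{y\le0\}|\ge k$, and a path from $\{y\le 0\}$ to $O$ has a vertex with height in each of $(0,\delta]$, $(\delta,2\delta]$, $(2\delta,3\delta]$.

### 4.1. The sweeping energy

Given a weight $M:V\to(0,\infty)$, define
$$\Psi(S)=\min\Big\{\tfrac12\|q\|^2+\sum_xM(x)\,q_-(x)^2\ :\ \sum_xq(x)=0,\ \ q\ge\mathbf 1_S-\mathbf 1_I\Big\},$$
where $q_-=\max(-q,0)$. Admissible functions $q$ exist because $|I|\ge k$.

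**Lemma 1.** *The minimizer is $q=\mathbf 1_{S\cap O}-\theta$, where $\theta$ vanishes off $I\setminus S$. There is a function $f\ge0$ such that*
$$Lf=\mathbf 1_{S\cap O}-\theta,\qquad \theta=\min\Big(\frac f{2M},1\Big)\ \text{ on } I\setminus S .$$

*Proof.* The Kuhn–Tucker conditions give $f$ with $Lf=q$ and $f\ge2Mq_-$, with equality wherever $q>\mathbf 1_S-\mathbf 1_I$. In particular $f\ge0$. If the constraint were slack at a vertex with $q(x)>0$, then $f(x)=0$, so $Lf(x)\le0$, a contradiction. Thus $q=1$ on $S\cap O$, $q\in[-1,0]$ on $I\setminus S$, and $q=0$ elsewhere. On $I\setminus S$ we have $f=2M\theta$ where $\theta<1$, and $f\ge2M$ where $\theta=1$. ∎

Put $Q=\langle\theta,s-y\rangle\ge0$. By (2),
$$\mathbb E[f(X)-f(Y)]=-D_s-Q-\langle g_2,\theta\rangle. \tag{4}$$
We will need all three terms on the right.

**Lemma 2.** *Suppose $X\neq Y$. Let $\lambda\in[\theta(X),1]$, with $\lambda=1$ if $X\in O$, and let $\lambda'\in[0,1]$. If $\lambda\ne\lambda'$, let $\alpha$ be a probability measure on $I\setminus(S\cup\{X\})$ with $\alpha\le1-\theta$. Put $p=\lambda e_X-\lambda'e_Y-(\lambda-\lambda')\alpha$. Then*
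$$\Psi(S^+)-\Psi(S)\le\lambda f(X)-\lambda'f(Y)-M(X)\theta(X)^2+\lambda'^2M(Y)+\tfrac12\|p\|^2+(\lambda-\lambda')^2\langle M,\alpha^2\rangle .$$

*Proof.* The function $q+p$ is admissible for $S^+$. At $X$ this follows from the choice of $\lambda$. At $Y$ the lower bound has dropped by one. On the support of $\alpha$ we have $q+p\ge-\theta-\alpha\ge-1$.

The first term of the objective changes by $\langle f,p\rangle+\frac12\|p\|^2$. The penalty at $X$ disappears, and the penalty at $Y$ becomes at most $\lambda'^2M(Y)$. On the support of $\alpha$ the penalty grows by at most
$$(\lambda-\lambda')\langle2M\theta,\alpha\rangle+(\lambda-\lambda')^2\langle M,\alpha^2\rangle .$$
There $\theta<1$, so $f=2M\theta$, and the terms linear in $\alpha$ cancel. ∎

### 4.2. Crossing a slab

Let $(Z_n)$ be the red walk, continued forever, and let $T$ be its stopping time, so that $Y=Z_T$. For $\ell\in[s-2\sigma,s-\sigma]$, let $T_\ell$ be the first time the walk enters $\{y\le\ell\}$, and let $h_\ell$ be the law of $Z_{T_\ell}$. Put
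$$\eta=\frac1\sigma\int_{s-2\sigma}^{s-\sigma}h_\ell\,d\ell .$$
Let $u_\ell$ be the Green function of the walk from $\mu_2$ killed at $T_\ell$, normalized as in Section 2.2. Then $u_\ell(z)=y(z)-\mathbb E_z\,y(Z_{T_\ell})$, since both sides vanish on $\{y\le\ell\}$ and have Laplacian $\mu_2$ elsewhere. Therefore
$$y-\ell\le u_\ell\le y-\ell+\delta\ \text{ on }\{y>\ell\},\qquad h_\ell(x)=\sum_zc(x,z)u_\ell(z)\ \text{ on }\{y\le \ell\}. \tag{5}$$

Call $Y$ *deep* if $y(Y)\le s-3\sigma$. In that case $y(Z_{T-1})\le s-2\sigma$, so $T_\ell<T$ for every $\ell$.

Let $\chi_0$ be the piecewise quadratic $C^1$ function that rises from $0$ on $(-\infty,s-4\sigma]$ to $1$ on $[s-3\sigma,\infty)$, with $|\chi_0'|\le2/\sigma$ and $|\chi_0''|\le4/\sigma^2$. Put $\chi=\chi_0\circ y$.

**Lemma 3.**

1. *The measure $\eta$ is carried by $\{s-3\sigma<y\le s-\sigma\}$, and*
$$\eta(x)\le\frac{2\delta\,\iota(x)}\sigma,\qquad \eta(x)\le\frac\delta\sigma\,\sup_\ell h_\ell(x).$$
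2. *If $\chi$ differs between $x$ and a neighbor of $x$, then $s-5\sigma<y(x)<s$. At such a vertex, $|L\chi(x)|\le4\delta\,\iota(x)/\sigma^2$.*

*Proof.* If $h_\ell(x)>0$ then $y(x)\le\ell<y(x)+\delta$. This gives the support of $\eta$ and its second bound. By (5),
$$h_\ell(x)\le2\delta\sum_zc(x,z)\mathbf 1\{y(x)\le\ell<y(z)\}.$$
Integrating in $\ell$ gives the first bound.

The height restriction in part 2 follows from $\delta<\sigma$. At such a vertex $Ly(x)=0$, so $\sum_zc(x,z)|y(z)-y(x)|=2\iota(x)$. Taylor's formula now bounds $|L\chi(x)|$ by $(2/\sigma^2)\cdot\delta\cdot2\iota(x)$. ∎

### 4.3. Proof of Theorem 5

Take $\sigma=w/5$ and $M\equiv R$. Then (3) holds and $\sigma^2\ge49\,\delta\iota R$. Put $\zeta=\min(f,2R)$ and
$$\Phi_s(S)=\Psi(S)+2R\,\#\{x\in S:y(x)>s-3\sigma\}. \tag{6}$$

*Step 1: one exchange.* We claim that
$$\Psi(S^+)-\Psi(S)\le f(X)-f(Y)+R\,\mathbf 1\{X\in O\}+\zeta(Y). \tag{7}$$
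This is clear if $X=Y$. Otherwise, note that $\sum_{I\setminus S}(1-\theta)=|I|-k\ge3$. Let $\alpha$ be the probability measure proportional to $1-\theta$ on $I\setminus(S\cup\{X\})$. Then $\alpha\le(1-\theta)/2$, so $\langle M,\alpha^2\rangle\le R/2$.

The function $p$ in Lemma 2 is a difference of two measures of mass $\max(\lambda,\lambda')$, so $\|p\|^2\le R(\lambda^2+\lambda'^2)$. The lemma therefore bounds the increment by
$$\big[\lambda f(X)+R\lambda^2-R\theta(X)^2\big]+\big[-\lambda'f(Y)+2R\lambda'^2\big].$$
Choose $\lambda=\theta(X)$ if $X\in I$, and $\lambda=1$ otherwise. Choose $\lambda'=\mathbf 1\{f(Y)>2R\}$. This gives (7).

*Step 2: deep conversions.* For $x\notin S$ we have $L\zeta(x)\ge-\theta(x)$. Indeed, where $f<2R$ we have $L\zeta\ge Lf=-\theta$, and elsewhere $\zeta$ attains its maximum. Optional stopping between $T_\ell$ and $T$ gives
$$\mathbb E[\zeta(Y);\,Y\text{ deep}]\le\mathbb E[\zeta(Z_{T_\ell});\,T_\ell<T]+\langle g_2,\theta\rangle .$$
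If $T_\ell<T$ then $Z_{T_\ell}\in I\setminus S$, where $\zeta=2R\theta$. Average over $\ell$ and apply Lemma 3. Since $s-y\ge\sigma$ on the support of $\eta$,
$$\mathbb E[\zeta(Y);\,Y\text{ deep}]\le\frac{4R\delta\iota}{\sigma^2}\,Q+\langle g_2,\theta\rangle\le Q+\langle g_2,\theta\rangle. \tag{8}$$

*Step 3: the remaining conversions.* By (4), (7) and (8),
$$\mathsf d\Psi\le-D_s+R\,\mathbb P(X\in O)+2R\,\mathbb P(y(Y)>s-3\sigma).$$
The second term in (6) has drift
$$2R\,\mathbb P(y(X)>s-3\sigma)-2R\,\mathbb P(y(Y)>s-3\sigma).$$
Hence $\mathsf d\Phi_s\le-D_s+3R\,\mathbb E\chi(X)$. By (1) and Lemma 3,
$$\mathbb E\chi(X)=-\langle g_1,L\chi\rangle\le\frac{4\delta\iota}{\sigma^2}\,D_{s-5\sigma}.$$
Since $12/49<1/4$, the theorem follows. ∎

## 5. Proof of the main result

### 5.1. Proof of Theorem 1 and the Corollary

Theorem 5 and stationarity give $\mathbb E_\pi D_{jw}\le4^{-j}\,\mathbb E_\pi D_0$ whenever $jw\le A$. Take $j=\lfloor s/w\rfloor-1$. Each blue vertex with $y>s$ contributes at least $w$ to $D_{jw}$. The same argument applies to red vertices. By Theorem 4, the means of $D_0$ and of its red counterpart sum to at most $R/2$. Thus
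$$\mathbb E_\pi m_s\le\frac{R}{2w}\,4^{-j}\le\frac{8R}{w}\,4^{-s/w}.$$

For the Corollary, apply this to each set $\{\Lambda\le k\}$ and take a union bound. Suppose $m_s=0$ for all these sets, and let $\Lambda(x)=k$. Then $g(x)\ge g_{(k)}-s$ and $g(x)\le g_{(k-1)}+s\le g_{(k)}+\delta+s$, where $g_{(0)}=g_{(1)}$. ∎

### 5.2. Proof of Theorem 3

We may assume $w\le R$, since otherwise $m_s=0$. Fix a level $v\in[w,A]$, and let $n_v$ be the number of blue vertices above height $v-3\sigma$. The minimizer in Lemma 1 has positive and negative parts of mass at most $n_v\le k$. Also $n_v\le D_{v-w}/(2\sigma)$. Hence
$$\Phi_v\le\tfrac12Rn_v^2+Rn_v+2Rn_v\le\tfrac72Rk\,n_v\le\frac{9RN}{w}\,D_{v-w}. \tag{9}$$

Let $J=\lfloor s/w\rfloor$ and $F=\sum_{j=1}^J2^j\Phi_{jw}$. By Theorem 5, (9) and the bound $D_0\le2Rk$,
$$\mathsf dF\le D_0-\frac12\sum_{j=0}^{J-1}2^jD_{jw}\le2Rk-\frac F\tau .$$
By (9), $F\le7\cdot2^JRk^2$. Therefore
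$$\mathbb E\,F(S(t))\le7\cdot2^JRk^2e^{-t/\tau}+2Rk\tau .$$
By (6), the number of blue vertices above height $s$ is at most $F/(2^{J+1}R)$. Its mean is thus at most $\frac72k^2e^{-t/\tau}+k\tau2^{-J}$. Add the red estimate, in which $N-k$ replaces $k$. ∎

## 6. Removing the resistance diameter

We now work in the setting of Theorem 2, and $C$ denotes absolute constants. Put $r=R(a,b)$ and $\rho(x)=R(a,x)$.

After any step $b$ is red, so we consider only states with $b\notin S$. Also $a\in S\cup\{X\}$ always. Thus each walk stops no later than its first visit to the other source, and $g_1,g_2\le r$. These facts are symmetric in the colors.

### 6.1. A variable weight

Call a probability measure a *path law* if it is the law of a random vertex on the walk from $a$ run until it hits $b$, or on the walk from $b$ run until it hits $a$. The law of $X$, each $h_\ell$, and $\eta$ are path laws. The next two lemmas are proved in the Appendix.

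**Lemma 4.** *Every path law $\nu$ satisfies $\nu(x)\rho(x)\le r$, and $\langle\nu,\phi^2\rangle\le16r\,\mathcal E(\phi)$ whenever $\phi(a)=0$. Also $\iota(x)\le1$ and $\iota(x)\rho(x)\le r$.*

**Lemma 5.** *There is a weight $M$ with*
$$1500(\rho+\Theta)\le M\le C(\rho+\Theta),\qquad LM\ge-\tfrac1{50},$$
*and $|M(x)-M(z)|\le C\Delta\log N$ for all neighbors $x,z$.*

We use this weight in $\Psi$. By Lemmas 3 and 4, for every path law $\nu$,
$$\nu(x)M(x)\le C\Theta,\qquad \iota(x)M(x)\le C\Theta,\qquad \eta(x)\le\frac\delta\sigma,\qquad \eta(x)M(x)\le\frac{C\Theta\delta}\sigma. \tag{10}$$

### 6.2. The drift estimate

Define
$$\Phi_s(S)=\Psi(S)+\frac32\sum_{x\in S,\ y(x)>s-3\sigma}M(x),$$
with $\Phi_s=0$ if $O=\emptyset$.

**Lemma 6.** *There is an absolute constant $C_0$ with the following property. Suppose that $5\sigma\le s<A$ and*
$$\sigma^2\ge C_0\,\delta\Theta\log N,\qquad \sigma^3\ge C_0\,\delta\Theta W. \tag{11}$$
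*Then $\mathsf d\Phi_s\le-D_s+\frac14D_{s-5\sigma}$ at every state for which $g_2\le W$ on $\{y\le s+\delta\}$.*

*Proof.* Assume $O\neq\emptyset$, so that $b\in O$. Since $\delta\le1\le\Theta$, we have $\delta/\sigma\le C_0^{-1/2}$, and (3) holds. The constants $C$ below do not depend on $C_0$. Put
$$U=\{x\in I\setminus S:\theta(x)<\tfrac34\},\qquad \zeta=\min(f,\tfrac32M),$$
$$\xi(x,z)=\begin{cases}f(z)&\text{if } f(x)<\frac32M(x),\\[2pt] \frac32M(z)&\text{otherwise.}\end{cases}$$
When $Y$ is deep, write $Y^-=Z_{T-1}\in I\setminus S$. Call the state *crowded* if $\eta(U)<1/2$.

*Step 1: one exchange.* We claim that
$$\begin{aligned}\mathsf d\Psi\le{}&\mathbb E[f(X)-f(Y)]+\mathbb E[M(X);X\in O]+\tfrac32\mathbb E[M(Y);Y\text{ not deep}]\\&+\mathbb E[\xi(Y^-,Y);Y\text{ deep}]+C\Theta\,\mathbf 1\{\text{crowded}\}.\end{aligned} \tag{12}$$
Outcomes with $X=Y$ cause no difficulty, because all the error terms are nonnegative. Otherwise we apply Lemma 2. Its last two terms sum to at most
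$$\tfrac32\lambda^2\rho(X)+\tfrac32\lambda'^2\rho(Y)+(\lambda-\lambda')^2\kappa(\alpha),\qquad \kappa(\alpha)=\tfrac32\|\alpha-e_a\|^2+\langle M,\alpha^2\rangle. \tag{13}$$
Suppose $\alpha\le\nu/\beta$, where $\beta>0$ and $\nu$ is dominated by a sum of two path laws. Since $\langle\alpha,\phi\rangle^2\le\langle\alpha,\phi^2\rangle$, Lemma 4 gives
$$\kappa(\alpha)\le\frac{48r+\max_x\nu(x)M(x)}{\beta}. \tag{14}$$

Our default choices are as follows. Take $\lambda=\theta(X)$ if $X\in U$, and $\lambda=1$ otherwise. Take $\lambda'=0$ if $Y$ is deep and $Y^-\in U$, and $\lambda'=1$ otherwise. Since $(3/4)^2>1/10$, these choices give
$$\lambda f(X)+\tfrac1{10}\lambda^2M(X)-M(X)\theta(X)^2\le f(X)+M(X)\mathbf 1\{X\in O\}, \tag{15}$$
$$-\lambda'f(Y)+\tfrac{11}{10}\lambda'^2M(Y)\le-f(Y)+\begin{cases}\xi(Y^-,Y)&\text{if $Y$ is deep,}\\ \frac32M(Y)&\text{otherwise.}\end{cases} \tag{16}$$

If the state is not crowded, let $\alpha$ be $\eta$ conditioned on $U\setminus\{X\}$. For large $C_0$ we have $\alpha\le3\eta\le1/4$, so $\alpha\le1-\theta$. By (10) and (14), $\kappa(\alpha)\le150\Theta$. Thus (13) is at most $\frac1{10}(\lambda^2M(X)+\lambda'^2M(Y))$, and (12) follows from (15) and (16).

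If the state is crowded, $U$ may be far from the sources in resistance. We use the fact that the walks then rarely reach it. Put
$$\nu(x)=\mathbb P(X=x)+\mathbb P(Y\text{ deep},\ Y^-=x).$$
Let $H$ consist of five vertices of $U$ with the largest $\nu$-mass, or let $H=U$ if $|U|<5$. Change the default to $\lambda=1$ when $X\in H$, and to $\lambda'=1$ when $Y$ is deep and $Y^-\in H$. This adds at most $M(X)$ to the right side of (15), and at most $\frac32M(Y)\le CM(Y^-)$ to that of (16). By (10), the expected addition is at most $C\sum_H\nu M\le C\Theta$.

Now $\lambda\ne\lambda'$ has probability at most $\beta=\nu(U\setminus H)$. If $\beta>0$, let $\nu_*=\min_H\nu$, and let $\alpha$ be proportional to $\min(\nu,\nu_*)$ on $U\setminus\{X\}$. The normalizing mass is at least $4\nu_*+\beta$. Hence $\alpha\le1/4\le1-\theta$ on $U$, and $\alpha\le\nu/\beta$. By (10) and (14),
$$\mathbb E[(\lambda-\lambda')^2\kappa(\alpha)]\le C\Theta .$$
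The other terms of (13) are bounded as before. This proves (12).

*Step 2: deep conversions.* We have $\xi(x,z)\ge\zeta(z)\ge0$. For $x\in I\setminus S$,
$$\sum_{z\sim x}\big(\xi(x,z)-\zeta(x)\big)\le\theta(x). \tag{17}$$
Indeed, if $x\in U$ the sum is $-Lf(x)=\theta(x)$. Otherwise it is $-\frac32LM(x)\le\frac34\le\theta(x)$.

Inequality (17) may fail in $O$, so we divide the red walk into stretches. Fix $\ell$. Call a time $n<T$ *inner* if the walk has visited $\{y\le\ell\}$ by time $n$ and has not visited $O$ since its last such visit. Call the other times $n<T$ *outer*. At inner times the walk is in $I\setminus S$. By (17),
$$\mathbb E\sum_{n\text{ inner}}\big(\xi(Z_n,Z_{n+1})-\zeta(Z_n)\big)\le\langle g_2,\theta\rangle .$$
Over a maximal stretch of inner times, the sum is at least the last value of $\xi$ minus the first value of $\zeta$. If $Y$ is deep, then $T-1$ is inner. Therefore
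$$\mathbb E[\xi(Y^-,Y);Y\text{ deep}]\le\langle g_2,\theta\rangle+\sum_{x\in I\setminus S}h^*_\ell(x)\zeta(x),$$
where $h_\ell^*(x)$ is the expected number of inner stretches that begin at $x$.

Let $c(x)u(x)$ be the expected number of outer times spent at $x$. Then $u=0$ on $\{y\le\ell\}$. Also $Lu\le0$ on $\{\ell<y\le s\}$, because an outer time spent there is preceded by an outer time. At vertices of $O$ adjacent to $I$ we have $u\le g_2\le W$, while $u_\ell\ge\sigma$ by (5). The maximum principle gives $u\le(W/\sigma)u_\ell$ on $I$. By (5) again, $h^*_\ell\le(W/\sigma)h_\ell$.

On $I\setminus S$ we have $\zeta\le2M\theta$. Averaging over $\ell$ and using (10) and (11),
$$\mathbb E[\xi(Y^-,Y);Y\text{ deep}]\le\langle g_2,\theta\rangle+\frac{C\delta\Theta W}{\sigma^3}\,Q\le\langle g_2,\theta\rangle+\tfrac12Q. \tag{18}$$

*Step 3: crowded states.* In a crowded state, (10) shows that more than $\sigma/(2\delta)$ vertices in the support of $\eta$ lie outside $U$. Each of them is either blue and contributes at least $\sigma$ to $D_{s-5\sigma}$, or has $\theta\ge3/4$ and contributes at least $3\sigma/4$ to $Q$. So $Q+D_{s-5\sigma}\ge3\sigma^2/(8\delta)$. By (11), for large $C_0$,
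$$C\Theta\,\mathbf 1\{\text{crowded}\}\le\tfrac18(Q+D_{s-5\sigma}). \tag{19}$$

*Step 4: the remaining conversions.* Combine (4), (12), (18) and (19), and add the drift of the linear part of $\Phi_s$. The term for non-deep $Y$ cancels, leaving
$$\mathsf d\Phi_s\le-D_s+\tfrac18D_{s-5\sigma}+\tfrac52\,\mathbb E[M(X)\chi(X)].$$
By (1), $\mathbb E[M(X)\chi(X)]=-\langle g_1,L(M\chi)\rangle$. We have
$$-L(M\chi)(x)=-\chi(x)LM(x)-M(x)L\chi(x)+\sum_{z\sim x}(M(z)-M(x))(\chi(z)-\chi(x)).$$
This vanishes unless $y(x)>s-5\sigma$. The first term is at most $1/50$. The second is at most $C\delta\Theta/\sigma^2$, by Lemma 3 and (10). Where the third is nonzero, $\iota(x)\le\min(1,\Delta\delta)\le\sqrt{\Delta\delta}$. So it is at most
$$\frac{C\Delta\,\iota(x)\log N}{\sigma}\le\frac{C\sqrt{\delta\Theta\log N}}{\sigma}.$$
For large $C_0$ the three terms sum to at most $1/20$. Hence $\frac52\mathbb E[M(X)\chi(X)]\le\frac18D_{s-5\sigma}$. ∎

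### 6.3. Proof of Theorem 2

Write $P(t)=\pi(m_t>0)$ and $J=\lceil C_1\log^2N\rceil$, where $C_1$ is a large absolute constant. The functions $\Phi_s$ and $D_s$ are bounded by $N^C$. Also $\delta\ge N^{-2}$, because a unit current crosses some level of the window through at most $N^2$ edges. The exponents in the factors $N^C$ do not depend on $C_1$.

Let $t<A$ and $\sigma=t/(10J)$. Conditions (11) hold with $W=4t$ as soon as
$$t\ge t_*:=(4000\,C_0J^3\delta\Theta)^{1/2}.$$
Assume this, so that in particular $\delta\le t$. If $m_t(S)=0$, the red walk stops by the time it reaches $\{y<-t\}\cup\{a\}$. As in (5), $g_2(x)\le y(x)+t+\delta$ wherever $g_2(x)>0$. So $g_2\le4t$ on $\{y\le t+\delta\}$.

Apply Lemma 6 on $\{m_t=0\}$, and the crude bounds on its complement. For $1\le j<J$, stationarity gives
$$\mathbb E_\pi D_{5\sigma j}\le\tfrac14\,\mathbb E_\pi D_{5\sigma(j-1)}+N^CP(t).$$
Each blue vertex above height $t/2$ contributes at least $5\sigma\ge N^{-2}$ to $D_{5\sigma(J-1)}$. Iterating, and treating red vertices symmetrically, we obtain
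$$P(t/2)\le N^C\big(4^{-J}+P(t)\big)\qquad(t_*\le t<A). \tag{20}$$

It remains to start this recursion. If $r\le A/2$, use $P(r)=0$. Otherwise repeat the argument with $t=A/2$ and $W=r$, a bound that holds at every state. The hypothesis on $A$ gives $\sigma^3\ge C_0\delta\Theta^2$. Since $r\le\Theta$ and $\sigma\le\Theta/\log N$, both conditions in (11) follow. We get $P(A/4)\le N^C4^{-J}$.

The starting value of $t$ is at most $r\le N$, and $t_*\ge N^{-2}$. So at most $C\log N$ applications of (20) bring $t$ below $t_*$. Hence
$$P(t_*)\le N^{C\log N}4^{-J}\le N^{-10}$$
for large $C_1$. Finally, $t_*$ is at most an absolute constant times $\sqrt{\delta\Theta}\log^3N$. ∎

## 7. Examples

In this section constants may depend on the fixed parameters of each example.

**Cylinders over any base.** Let $H$ be a connected graph with $m$ vertices and diameter at most $n$, where $n\ge2$. Take $H\times\{0,\dots,n\}$ with uniform sources on the two ends. The voltage is linear in the row, and $\delta=\iota=1/m$ with $A=\infty$.

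Any two vertices in one row lie in a square grid of side at most $n$, so their resistance is $O(\log n)$. The uniform measures on two rows are at squared distance at most $n/m$. Thus $R\le C(\log n+n/m)$. By Theorem 1, with probability at least $1-(mn)^{-10}$ the interface lies within
$$C\sqrt{\log n+n/m}\;\log(mn)$$
rows of the predicted one. For the cylinder of [6] this is $O(\log^{3/2}n)$.

**Boxes with point sources.** Take $\{0,\dots,n-1\}^d$ with $d\ge2$. Let the rescaled sources converge to distinct points, possibly on the boundary, and keep $k/N$ away from $0$ and $1$.

By reflection, $g$ is a finite signed sum of Green functions of a torus. The standard estimates for these show that, away from the sources, $n^{d-2}g$ has gradient $O(1/n)$ and converges after centering to a function with a pole at each source. So for $A=n^{2-d}$ the window stays at distance of order $n$ from the sources, and $\delta,\iota\le Cn^{1-d}$. We have $R=O(\log n)$ for $d=2$ and $R=O(1)$ for $d\ge3$. With high probability, every wrongly colored vertex therefore satisfies
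$$n^{d-2}|g-K|\le\begin{cases}Cn^{-1}\log^{3/2}n,&d=2,\\ Cn^{-1}\log n,&d\ge3.\end{cases}$$

**Percolation clusters.** Take the largest cluster of supercritical bond percolation in $[-n,n]^d$. Almost surely, for large $n$, it lies in the infinite cluster and has $R\le C\log n$ [1, Theorem 1.1].

We also use [2, Theorem 2(iii)] in degree zero. It provides a random radius $\mathcal X$, with stretched exponential tail, with the following property. If $u$ is harmonic on the infinite cluster in $B_{\ell'}$ and $\mathcal X\le\ell\le\ell'/2$, then $u$ differs from a constant, in root mean square over $B_\ell$, by at most $C\ell/\ell'$ times its root mean square over $B_{\ell'}$.

Suppose the sources are separated, and the window stays at distance $2\epsilon n$ from them and from the boundary of the box. Let $\omega$ bound the oscillation of $g$ on balls of radius $\epsilon n$ around edges in the window. In each such ball, extend $g$ by a constant to any other part of the infinite cluster. A union bound over centers then gives $\delta,\iota\le\omega(\log n)^C/n$. By Theorem 1, with high probability $m_s=0$ for $s=\omega(\log n)^{C'}/n$, provided $s\le A$.

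**Sharpness.** Take the cycle of length $N=4m+2$, with antipodal sources $a=0$ and $b$, and let $k=2m+1$. The arcs of length $k$ with center $u\in[-m,m]$ form a closed class. Each half-step moves the center by $\pm\frac12$. Gambler's ruin gives, for the successive centers $u,u',u''$,
$$\mathbb E[u'^2\mid u]=\Big(1-\frac1{m+1}\Big)u^2+\frac14,\qquad \mathbb E[u''^2\mid u']=\Big(1-\frac2{2m+1}\Big)u'^2+\frac14 .$$
So $\mathbb E_\pi u^2\sim m/4$ for a stationary distribution on this class. One end of the arc has height $|u|/2$, whose root mean square is of order $\sqrt N$. Here $\sqrt{\delta\iota R}$ and $\sqrt{\delta\Theta}$ are both of order $\sqrt N$. Thus the widths in Theorems 1 and 2 are attained up to logarithmic factors.

## Appendix. Two network estimates

**Proof of Lemma 4.** Let $B$ be a nonempty set with $a\notin B$. We first show that every path law satisfies
$$\nu(B)\le r/R(a,B). \tag{21}$$
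The walk from $a$ begins on average $c(a)r$ excursions before it hits $b$. Each reaches $B$ with probability $1/(c(a)R(a,B))$, which gives (21) for this walk. For the walk from $b$, let $h(x)$ be the probability of hitting $B$ before $a$ from $x$. Off $a$, the function $Lh$ is a nonnegative measure on $B$ of mass $1/R(a,B)$. The Green function from $b$ killed at $a$ is at most $r$. Hence $h(b)\le r/R(a,B)$.

Taking $B=\{x\}$ proves the first assertion. For the second we use Maz'ya's truncation argument [12]. Let
$$B_j=\{|\phi|\ge2^j\},\qquad \phi_j=\min\big((|\phi|-2^{j-1})_+,\,2^{j-1}\big).$$
Dirichlet's principle gives $1/R(a,B_j)\le4^{1-j}\mathcal E(\phi_j)$. Also $\sum_j\mathcal E(\phi_j)\le\mathcal E(\phi)$. So
$$\langle\nu,\phi^2\rangle\le\sum_{j\in\mathbb Z}4^{j+1}\nu(B_j)\le16r\,\mathcal E(\phi).$$

Finally, the unit current is acyclic, so it is a mixture of directed paths from $a$ to $b$. For $x\ne b$, the paths through $x$ have total weight $\iota(x)\le1$, and $\iota(b)=0$. Their initial segments form a flow of strength $\iota(x)$ from $a$ to $x$, dominated on each edge by the current. Its energy is therefore at most $\iota(x)(g(a)-g(x))\le\iota(x)r$. Thomson's principle gives $\iota(x)^2\rho(x)\le\iota(x)r$. ∎

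**Proof of Lemma 5.** Let $u$ minimize $\frac12\mathcal E(1500\rho+u)+\frac1{50}\sum_xu(x)$ over $u\ge0$. Put $M=1500(\rho+\Theta)+u$. Optimality gives $LM\ge-1/50$, with equality where $u>0$. Since $\rho$ changes by at most $1$ across an edge, it suffices to show that $u\le C\Delta\log N$.

For $t\ge0$ let $v=(u-t)_+$ and $n(t)=\#\{u>t\}$. Then
$$\mathcal E(v)\le\langle Lu,v\rangle=-\tfrac1{50}\sum_xv(x)-1500\langle L\rho,v\rangle\le-\tfrac1{50}\sum_xv(x)+1500\sqrt{\Delta\,n(t)\,\mathcal E(v)} .$$
So $\sum_xv(x)\le C\Delta\,n(t)$, which implies $n(t+2C\Delta)\le n(t)/2$. After $\lfloor\log_2N\rfloor+1$ iterations no vertex remains. ∎

## Future directions and related models

**Gaussian tails.** We expect that the exponential tail in Theorem 1 can be improved to a Gaussian one for moderate deviations. This would replace the logarithm in the width by its square root, and would match the known bounds for internal DLA on lattices.

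**Spread-out sources.** We do not expect Theorem 2 to hold for arbitrary sources. If two copies of a graph, each carrying half of both sources, are joined by a long path, then almost nothing resists the transfer of blue mass between the copies. It would be useful to identify the electrical quantity that should replace $R(a,b)$.

**Nonreversible walks.** The level set prediction makes sense for any irreducible Markov chain, but the sweeping energy relies on the symmetry of $L$. We do not know whether the prediction holds without it.
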